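\documentclass[amsmath,amssymb,reprint,aps,prl,twocolumn]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\heading}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{Critical Temperature of Ellipsoidal Quantum Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shell-shaped Bose gases are now produced in orbit, but the condensation temperature of an ellipsoidal shell is known only from numerical calculations.
Here we derive it from the hard-sphere Hamiltonian, in the limit of a large bubble and a small scattering length, for every ellipsoid and throughout the crossover from three to two dimensions.
We prove that any anisotropy produces a sharp transition, which the sphere does not have: the transverse zero-point energy acts as a trap along the shell.
For prolate and triaxial shells in the Gross-Pitaevskii limit, we also prove that a single orbital becomes macroscopically occupied exactly at this temperature.
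The resulting formula shows that semiclassical theory can underestimate the critical temperature, and that inflating a very elongated bubble can raise it.
It also predicts that a condensate survives a large adiabatic inflation of such shells if the entropy per atom is below $2.19\,k_B$.
\end{abstract}

\maketitle

Radiofrequency dressing turns a magnetic trap into a closed shell \cite{zobay,lundblad}, and ultracold bubbles of this kind have been observed on the International Space Station \cite{carollo}.
Related geometries have been realized on the ground, with atomic mixtures \cite{jia} and with gravity compensation \cite{guo}.
The large orbital bubbles are still thermal, so the threshold for Bose-Einstein condensation is a central question for these experiments \cite{reviews}.

For an ellipsoidal shell, Tononi, Cinti, and Salasnich \cite{tcs} computed the critical temperature $T_{\rm BEC}$ numerically with semiclassical Hartree-Fock (HF) theory, which ignores the quantization of the motion across the shell.
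Rhyno \emph{et al.} \cite{rhyno} used the numerical spectrum of a spherical bubble, and found that the semiclassical value is too high and that adiabatic inflation depletes the condensate.
On a sphere \cite{sphere}, and on an ellipsoid of uniform thickness \cite{axial}, the ideal-gas $T_{\rm BEC}$ vanishes logarithmically in the thermodynamic limit.
A real ellipsoidal bubble, however, has a nonuniform thickness.
The associated zero-point energy localizes the ground state \cite{biral}, and it shapes the cloud observed in Ref.~\cite{guo}, where an ideal-gas $T_{\rm BEC}$ was also computed numerically.
Rigorous results for interacting gases cover harmonic traps in the Gross-Pitaevskii limit \cite{dsy} and, in a recent preprint, the uniform gas at sufficiently low temperature \cite{uniform}.
To our knowledge, none is available for a shell at finite temperature.

In this Letter we show that the zero-point energy determines the condensation threshold of a large ellipsoidal bubble.
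We obtain $T_{\rm BEC}$ analytically, with the transverse motion fully quantized, and we prove the result for the interacting many-body system without a mean-field approximation.
We then discuss the dependence on the detuning, the adiabatic inflation of the bubble, and the shift caused by a finite interaction strength.
All derivations are given in the Supplemental Material.

Our system consists of $N$ bosons of mass $m$ in the canonical ensemble at temperature $T=1/(k_B\beta)$, with Hamiltonian
\begin{equation}
H=\sum_{i}\Big[-\frac{\hbar^2\nabla_i^2}{2m}+U(\vec r_i)\Big]+\sum_{i<j}v(|\vec r_i-\vec r_j|).
\label{H}
\end{equation}
The potential $v$ takes values in $[0,\infty]$ and vanishes beyond a distance $a$.
This includes the hard spheres of Ref.~\cite{tcs}, for which $a$ is the scattering length.
In the dressed state $M_F=2$ the trap is \cite{zobay}
\begin{equation}
U(\vec r)=\sqrt{[u(\vec r)-2\hbar\Delta]^2+(2\hbar\Omega)^2},
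\label{U}
\end{equation}
with detuning $\Delta$, Rabi frequency $\Omega$, and bare potential $u=m(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)/2$, where $\omega_x\le\omega_y\le\omega_z$.

The minimum of $U$ is the ellipsoid $r_i=(4\hbar\Delta/m)^{1/2}\hat n_i/\omega_i$, parametrized by a unit vector $\hat n$.
On this surface $F=|\nabla u|=(4\hbar m\Delta)^{1/2}w$, with $w^2=\sum_i\omega_i^2\hat n_i^2$.
The motion along the normal coordinate $s$ has the levels $\varepsilon_0<\varepsilon_1<\dots$ of
\begin{equation}
-\frac{\hbar^2}{2m}\partial_s^2+\sqrt{F^2s^2+(2\hbar\Omega)^2}.
\label{transverse}
\end{equation}
Since $\varepsilon_0$ increases with $F$, it reaches its minimum $\varepsilon_*$ where $w=\omega_x$.
This happens at the two tips of a prolate or triaxial shell ($\omega_x<\omega_y$), and on the equator of an oblate one.

We define the thermodynamic limit by $\Delta\propto L$ and $\omega_i\propto L^{-1/2}$, with $L\to\infty$ at fixed $\Omega$.
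The bubble then grows linearly in $L$, while its shape and all the levels $\varepsilon_j$ stay fixed.
Reference~\cite{hck} uses an analogous limit for planar traps.
The critical atom number is
\begin{equation}
N_c(T)=-\int\frac{dA}{\lambda^2}\sum_{j\ge0}\ln\big[1-e^{-\beta(\varepsilon_j-\varepsilon_*)}\big],
\label{Nc}
\end{equation}
where $\lambda^2=2\pi\hbar^2\beta/m$ and the integral runs over the ellipsoid.
For a sphere $\varepsilon_0=\varepsilon_*$ everywhere, and $N_c=\infty$.
For every other ellipsoid the logarithmic singularity is integrable, as in a two-dimensional trap \cite{bk}, and $N=N_c(T_{\rm BEC})$ has a unique solution.
Our main result is that this is the transition temperature of the Hamiltonian (\ref{H}).
We denote by $N_{\max}$ the largest eigenvalue of the one-body density matrix.

\emph{Theorem.} Let $L\to\infty$ at fixed $T$, with $N/L^2$ tending to a positive constant and $a\to0$ at any rate. Set
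\begin{equation}
f_0=\max\{0,\,1-N_c(T)/N\}.
\label{f0}
\end{equation}

(i) The free energy per atom tends to that of an ideal gas with the local spectrum $\varepsilon_j+p^2/2m$.
The fraction of atoms with one-body energy below $\varepsilon_*+\eta$ tends to $f_0$ when $\eta\to0$ after $L\to\infty$.
On the scale of the bubble, the density is the ideal thermal profile plus a fraction $f_0$ concentrated on the minima of $\varepsilon_0$.

(ii) If $f_0=0$, then $N_{\max}/N\to0$.

(iii) Suppose that $f_0>0$, $\omega_x<\omega_y$, and $Na^2/\lambda^2\to0$.
For every $\delta>0$ there is a constant $C_\delta$ such that, for large $L$, the lowest $C_\delta(1+Na/\lambda)^2$ one-body states hold at least $(f_0-\delta)N$ atoms.
Hence $N_{\max}\ge cN/(1+Na/\lambda)^2$ with $c>0$.

Part (i) locates the transition also deep in the Thomas-Fermi regime, because $a$ may vanish arbitrarily slowly.
In the Gross-Pitaevskii limit, where $Na/\lambda$ is bounded, parts (ii) and (iii) show that a prolate or triaxial shell has a macroscopically occupied orbital if and only if $T<T_{\rm BEC}$.
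Thus the accumulation of atoms at the tips, seen at $T=0$ in Ref.~\cite{tcs}, is what allows a sharp transition.

In experiments $k_BT$ and the transverse level spacing are much smaller than $\hbar\Omega$.
Equation (\ref{transverse}) is then an oscillator of frequency $\omega_\perp=w\sqrt{2\Delta/\Omega}$, and Eq.~(\ref{Nc}) becomes
\begin{align}
N_c&=\mathcal N\sum_{l\ge1}\frac{G(l\tau)}{l^2},\qquad
\mathcal N=\frac{\sqrt{32\Delta\Omega}\,(k_BT)^2}{\hbar^2\omega_x\omega_y\omega_z},
\label{closed}\\
G(t)&=e^{t\omega_x}\int\frac{d\hat n}{4\pi}\,\frac{tw}{\sinh(tw)},\qquad
\tau=\beta\hbar\sqrt{\frac{\Delta}{2\Omega}}.
\label{G}
\end{align}
The semiclassical limit $k_BT\gg\hbar\omega_\perp$ corresponds to $G\to1$, and gives
\begin{equation}
k_BT_{\rm sc}=\hbar\left[\frac{6N\omega_x\omega_y\omega_z}{\pi^2\sqrt{32\Delta\Omega}}\right]^{1/2}.
\label{sc}
\end{equation}
Take the parameters of Ref.~\cite{tcs}: $\vec\omega/2\pi=(30,100,100)$ Hz, $\Omega/2\pi=5$ kHz, and $\Delta/2\pi=30$ kHz.
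Equation (\ref{sc}) yields $17.4$ nK for $N=5\times10^4$ and $24.6$ nK for $N=10^5$, close to the values $17.9$ nK and $25.5$ nK of the HF fits reported there.
Those fits level off at large detuning, whereas Eq.~(\ref{sc}) keeps decreasing as $\Delta^{-1/4}$.

For the same parameters, $\hbar\omega_\perp/k_B$ ranges from $5$ nK at the tips to $17$ nK on the equator, and it grows with $\Delta$.
Larger bubbles therefore require the full function $G$.
In the two-dimensional limit $k_BT\ll\hbar\omega_\perp$ we find, for $\omega_x<\omega_y$,
\begin{equation}
\frac{T_{\rm BEC}}{T_{\rm sc}}\to\frac{1}{\sqrt{G_\infty}},\quad
G_\infty=\frac{2\omega_x^2}{\sqrt{(\omega_y^2-\omega_x^2)(\omega_z^2-\omega_x^2)}}.
\label{ratio}
\end{equation}
For a nearly spherical shell $G_\infty$ is large and semiclassical theory overestimates $T_{\rm BEC}$, in line with Ref.~\cite{rhyno}.
For a prolate shell with aspect ratio above $\sqrt3$ the error has the opposite sign.
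With the frequencies quoted above, the limiting ratio is $2.25$.

Very elongated prolate shells have an intermediate regime, in which $k_BT$ lies well between the values of $\hbar\omega_\perp$ at the tips and on the equator.
There
\begin{equation}
N_c\simeq\frac{7\zeta(3)\zeta(4)}{2(\tau\omega_y)^2}\,\mathcal N,
\qquad T_{\rm BEC}\propto\Delta^{1/8}.
\label{rise}
\end{equation}
The critical temperature is thus not monotonic in $\Delta$: in this regime the growing zero-point energy pushes atoms out of the equatorial region faster than the area increases.

Let us now turn to adiabatic inflation, which changes the phase-space density by changing the density of states \cite{pinkse}.
At fixed entropy $S$, increasing $\Delta$ drives the gas into the two-dimensional limit.
For $\omega_x<\omega_y$, and as long as $\omega_\perp\ll\Omega$, the condensate fraction approaches
\begin{equation}
f_\infty=\max\Big\{0,\,1-\frac{S}{s_cNk_B}\Big\},\quad s_c=\frac{3\zeta(3)}{\zeta(2)}\simeq2.19,
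\label{inflation}
\end{equation}
whatever the aspect ratios.
For oblate shells $s_c=5\zeta(5/2)/[2\zeta(3/2)]\simeq1.28$.
An ideal gas prepared in the bare trap with condensate fraction $f_{\rm in}$ has $S=3.60\,Nk_B(1-f_{\rm in})$.
It therefore ends up condensed in a prolate or triaxial bubble if $f_{\rm in}>0.39$.
The depletion found in Ref.~\cite{rhyno} saturates once the spherical symmetry is broken.

The theorem is asymptotic, and it gives no numerical error bar at finite $N$ and $a$.
For the $^{87}$Rb example with $N=5\times10^4$, the short semiaxis is about $26\lambda$ and $a/\lambda\simeq4\times10^{-3}$, while $Na/\lambda\simeq2\times10^2$, so that part (i) is the relevant statement.
If the coupling $\tilde g=a\sqrt{8\pi m\omega_\perp/\hbar}$ at the tips is kept fixed as $L\to\infty$, the transition is expected to become a local Berezinskii-Kosterlitz-Thouless (BKT) onset.
Assuming the local-density approximation and the known critical point of the planar gas \cite{prs}, we obtain
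\begin{equation}
\frac{N_{\rm BKT}-N_c}{\mathcal N}=\frac{\tilde g}{\pi}\Big[\frac{G_\infty}{2}\Lambda^2+\Lambda\sum_{l\ge1}\frac{G(l\tau)-G_\infty}{l}+O(1)\Big],
\label{bkt}
\end{equation}
with $\Lambda=\ln(13.2/\tilde g)$; in the example $\tilde g\simeq0.025$.
Equation (\ref{bkt}) rests on these two assumptions and is not part of the theorem.

In summary, we have derived the critical temperature of a large, weakly interacting ellipsoidal bubble from its many-body Hamiltonian.
The result contains the semiclassical theory as a limit, and extends it to the thin shells for which that theory fails.
It identifies anisotropy as a resource for reaching condensation in microgravity, and it gives the entropy below which the condensate survives the inflation.
A rigorous treatment of the shell at fixed coupling remains open.

\section*{Supplemental Material for ``Critical temperature of ellipsoidal quantum bubbles''}
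\renewcommand\theequation{S\arabic{equation}}
\setcounter{equation}{0}

\heading{On the one-body spectrum}

In the proof of the theorem we set $\hbar=2m=k_BT=1$ and measure one-body energies, including the $\varepsilon_j$, from $\varepsilon_*$.
We take $L$ large and $a$ small, and the positive constants $c$ and $C$ depend on neither.
We write $\bar n=\lim N/L^2$, $n_c=N_c/L^2$, and $b(E)=1/(e^E-1)$.
The operator $h=-\nabla^2+U-\varepsilon_*$ has eigenvalues $E_0\le E_1\le\dots$ and eigenfunctions $\psi_k$.

Let $\Phi=u-2\Delta$ at $L=1$, and let $\Sigma$ be the ellipsoid $\Phi=0$, with normal $\vec\nu$.
Then $U=V(L\Phi(\vec r/L))$ with $V(y)=\sqrt{y^2+4\Omega^2}$, and $U\ge c\,{\rm dist}(\vec r,L\Sigma)$ everywhere.
In a tube $|s|<s_0L$, with $s_0$ small, we write $\vec r=L\sigma+s\vec\nu(\sigma)$ with $\sigma\in\Sigma$.
There $U=V(Fs+qs^2/L)$, with a smooth function $q(\sigma)$.
The volume element is $J\,dA\,ds$, where $dA=L^2d\sigma$ and $J$ is a smooth positive function of $(\sigma,s/L)$, equal to $1$ at $s=0$.
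The Hellmann-Feynman formula gives $d\varepsilon_0/dF>0$, so $\varepsilon_0(\sigma)$ lies between two positive multiples of $w^2-\omega_x^2$.
We call its zero set $\Sigma_*$.

For a bounded Lipschitz function $W$, let $h_W=h+W(\vec r/L)$ and define the density of states $\mathcal D_W$ by
\begin{equation}
\int g\,d\mathcal D_W=\int_\Sigma\frac{d\sigma}{4\pi}\sum_j\int_0^\infty dp\;g(\varepsilon_j+W+p).
\label{dos}
\end{equation}
With $\mathcal D=\mathcal D_0$, Eq.~(\ref{Nc}) reads $n_c=\int b\,d\mathcal D$.
The next two lemmas use standard semiclassical tools; see Ref.~\cite{simon} for the partially classical treatment of traces.

\emph{Lemma 1.} If $g$ is bounded, piecewise continuous, and exponentially decaying, then $L^{-2}\Tr g(h_W)\to\int g\,d\mathcal D_W$.
Moreover, $\sum_ke^{-tE_k}|\psi_k(\vec r)|^2\le C_t$ for each $t>0$.

\emph{Proof.} By the Feynman-Kac formula,
\begin{equation*}
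e^{-th_W}(\vec r,\vec r)=(4\pi t)^{-3/2}\,\mathbb E\,e^{-\int_0^t(U+W-\varepsilon_*)dt'},
\end{equation*}
with the potentials evaluated along $\vec r+\vec B_{t'}$, where $\vec B$ is a Brownian bridge.
The maximum of $|\vec B|$ has Gaussian tails, so this kernel is at most $C_t\exp[-ct\,{\rm dist}(\vec r,L\Sigma)]$.
This proves the second claim and makes the region outside the tube negligible.
At fixed $\sigma$ and $s$, the potential along the path tends to $V(F(s+\vec\nu\cdot\vec B_{t'}))+W(\sigma)-\varepsilon_*$, and $\vec\nu\cdot\vec B$ is a one-dimensional bridge.
Dominated convergence and the one-dimensional Feynman-Kac formula give
\begin{equation*}
L^{-2}\Tr e^{-th_W}\to\frac1{4\pi t}\int_\Sigma d\sigma\sum_je^{-t(\varepsilon_j+W)}
\end{equation*}
for all $t>0$.
This is the Laplace transform of $\mathcal D_W$, which has no atoms, so the continuity theorem for Laplace transforms gives the first claim. $\square$

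\emph{Lemma 2.} We have $h_W\ge\min_\Sigma(\varepsilon_0+W)-C/L$. If $\omega_x<\omega_y$, then also
\begin{gather}
\#\{k:E_k\le\eta\}\le CL^2\eta^2\quad(1/L\le\eta\le1),\label{count}\\
E_0\le C/L,\qquad\int|\psi_0|^4\le C/L.\label{ground}
\end{gather}

\emph{Proof.} Choose smooth functions $\chi_1,\chi_2$ of $s/L$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $|s|<s_0L/2$ and $\chi_1=0$ outside the tube.
Put $\varphi=J^{1/2}\chi_1\psi$, so that $\|\varphi\|^2+\|\chi_2\psi\|^2=\|\psi\|^2$.
The IMS localization formula \cite{cfks} yields
\begin{align}
\langle\psi,h_W\psi\rangle\ge{}&c\|\nabla_\parallel\varphi\|^2+\int dA\,\langle\varphi,K_\sigma\varphi\rangle\nonumber\\
&+cL\|\chi_2\psi\|^2-CL^{-2}\|\psi\|^2.
\label{form}
\end{align}
Here $\nabla_\parallel$ is the gradient on $L\Sigma$, and $K_\sigma=-\partial_s^2+U+W-\varepsilon_*$ acts on the normal line, with Dirichlet conditions at $\pm s_0L$.
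The last term collects the derivatives of $\chi_1$, $\chi_2$, and $J$, after one integration by parts in $s$.

The potential in $K_\sigma$ is at least $c|s|-C$, and it differs from $V(Fs)+W(\sigma)-\varepsilon_*$ by at most $C(1+s^2)/L$.
The normalized ground state $\phi$ of $K_\sigma$ has bounded energy.
Multiplying its eigenvalue equation by $(1+s^2)^{1/2}\phi$ and integrating gives $\int s^2\phi^2\le C$.
Using $\phi$ as a trial function for Eq.~(\ref{transverse}), we get $K_\sigma\ge\varepsilon_0(\sigma)+W(\sigma)-C/L$.
Together with Eq.~(\ref{form}), this proves the first claim.

Now let $W=0$ and $\omega_x<\omega_y$.
By Eq.~(\ref{form}) and the min-max principle, the count in Eq.~(\ref{count}) is at most $C\Tr\exp[-(-c\nabla_\parallel^2+K_\sigma)/\eta]$.
The heat kernel of $L\Sigma$ at time $c/\eta$ is at most $C\eta$, and $\Tr e^{-K_\sigma/\eta}\le Ce^{-\varepsilon_0/\eta}$ for $1/L\le\eta\le1$.
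The Golden-Thompson inequality then bounds the count by $C\eta\int dA\,e^{-\varepsilon_0/\eta}$.
This is at most $CL^2\eta^2$, because $\varepsilon_0$ vanishes quadratically at two points.

To bound $E_0$, multiply the transverse ground state of a tip by $\chi_1J^{-1/2}$ and by a bump of radius $\sqrt L$ centered on that tip.
The tangential kinetic energy and the variation of $F$ over the bump are both $O(1/L)$, so $E_0\le C/L$.
For $\psi=\psi_0$, Eq.~(\ref{form}) then gives $\|\nabla_\parallel\varphi\|^2\le C/L$ and $\|\chi_2\psi_0\|\le C/L$, while $\|\nabla\psi_0\|\le C$.
The Ladyzhenskaya inequality on $L\Sigma$, whose constant is scale invariant, gives
\begin{equation*}
\int|\varphi|^4\le C\Big(\sup_s\int dA\,|\varphi|^2\Big)\big(\|\nabla_\parallel\varphi\|^2+L^{-2}\big)\le\frac CL,
\end{equation*}
since the supremum is at most $2\|\varphi\|\|\partial_s\varphi\|$.
Its three-dimensional version gives $\int|\chi_2\psi_0|^4\le C\|\chi_2\psi_0\|\|\nabla(\chi_2\psi_0)\|^3\le C/L$. $\square$

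\heading{From hard spheres to a soft potential}

Let $Z_N$, $Z_N^{\rm hs}$, $Z_N^0$, and $\tilde Z_N$ be the canonical partition functions with one-body operator $h$ and with pair potential $v$, hard spheres of diameter $a$, zero, and $\tilde v$, respectively.
Here $\tilde v(r)=12/a^2$ for $r<2a$, and $\tilde v=0$ otherwise.
Note that $Z_N^{\rm hs}\le Z_N\le Z_N^0$ and $\int\tilde v=Ca$.

\emph{Lemma 3.} Let $M=\lfloor aN\rfloor$ and $N'=N+M$. If $\ln\tilde Z_{N'}\ge-CN$, then
\begin{equation}
\ln Z_N\ge\ln\tilde Z_{N'}-C[1+Na\ln(1/a)].
\label{soft}
\end{equation}

\emph{Proof.} As in Dyson's trial function \cite{dyson}, we use the distance $d_i$ from atom $i$ to its nearest neighbor.
Let $\vartheta_i$ equal $\pi/2$ for $d_i\le a$, vanish for $d_i\ge2a$, and be linear in between.
For each subset $I$ of the $N'$ atoms, define
\begin{equation*}
\chi_I=\prod_{i\in I}\sin\vartheta_i\prod_{i\notin I}\cos\vartheta_i,\qquad\sum_I\chi_I^2=1.
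\end{equation*}
Let $Y$ be the number of atoms with $d_i<2a$.
It is at most twice the number of pairs closer than $2a$, and $|I|\le Y$ wherever $\chi_I\ne0$.
Since $|\nabla d_i|^2=2$, we have $\sum_I|\nabla\chi_I|^2=\sum_i|\nabla\vartheta_i|^2\le\pi^2Y/(2a^2)$.
Because $\pi^2+2<12$, the IMS formula gives
\begin{equation*}
\langle\Psi,\tilde H\Psi\rangle\ge\sum_I\langle\chi_I\Psi,(H^0+|I|/a^2)\chi_I\Psi\rangle,
\end{equation*}
where $\tilde H$ and $H^0$ are the soft and ideal Hamiltonians.

The function $\chi_I\Psi$ is symmetric within $I$ and within its complement, and it obeys the hard-core condition in the complement.
The map sending $\Psi$ to the family $\binom{N'}{k}^{1/2}\chi_{\{1,\dots,k\}}\Psi$, with $k=0,\dots,N'$, is an isometry.
The min-max principle therefore gives
\begin{equation}
\tilde Z_{N'}\le\sum_{k=0}^{N'}e^{-k/a^2}Z^{\rm hs}_{N'-k}Z_k^0.
\label{split}
\end{equation}

By Lemmas 1 and 2, $\sum_kt^kZ_k^0\le e^{CtL^2}$ for $t\le1/2$.
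Squaring this series gives $\sum_kZ^0_{n-k}Z^0_k\le t^{-n}e^{2CtL^2}$.
For $k\le M$ we have $Z^{\rm hs}_{N'-k}\le Z^{\rm hs}_NZ^0_{M-k}$, obtained by dropping interactions and symmetry constraints.
With $t=a$, these terms of Eq.~(\ref{split}) add up to at most $Z_N^{\rm hs}e^{CNa\ln(1/a)}$.
With $t=1/2$, the terms with $k>M$ add up to at most $e^{-N/a+CN}\le\tilde Z_{N'}/2$. $\square$

We next bound $\tilde Z_{N'}$ from below.
Fix $0<\eta\le1$ and $\mu\le0$, and put $\Xi_\eta(\mu)=\prod_{E_k>\eta}(1-e^{\mu-E_k})^{-1}$.
Give the modes with $E_k>\eta$ independent geometric occupations $n_k$, with means $b_k=b(E_k-\mu)$ and sum $X$.
Let $P$ be the probability that $X\le N'$.
On this event, spread the remaining $N'-X$ atoms as evenly as possible over a chosen set of modes with $E_k\le\eta$.

This defines an orthonormal family of $N'$-body states, each with density $\rho=\sum_kn_k|\psi_k|^2$.
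Since exchange integrals do not exceed direct ones, the interaction energy of each state is at most $(\int\tilde v)\int\rho^2$.
The Peierls and Jensen inequalities give
\begin{align}
&\ln\tilde Z_{N'}\ge\ln\Xi_\eta(\mu)-\mu N'+\ln P\nonumber\\
&\quad-\frac1P\,\mathbb E\Big[(\eta-\mu)(N'-X)+Ca\!\int\!\rho^2;\;X\le N'\Big].
\label{trial}
\end{align}
Split $\rho=\rho_<+\rho_>$ into low and high modes, so that $\rho^2\le2\rho_<^2+2\rho_>^2$.
We have $b_k\le2e^{-E_k}/\eta$, so Lemma 1 gives $\mathbb E\rho_>\le C/\eta$, as well as $|\psi_k|^2\le Ce^{E_k/2}$.
The variance of $n_k$ is $b_k+b_k^2$, and therefore
\begin{align}
\mathbb E\!\int\!\rho_>^2&\le2\int(\mathbb E\rho_>)^2+\sum_{E_k>\eta}b_k\!\int|\psi_k|^4\nonumber\\
&\le C(\mathbb EX+L^2)/\eta.
\label{thermal}
\end{align}

\heading{Free energy and condensate fraction}

We now prove parts (i) and (ii).
Let $\bar\mu<0$ solve $\int b(E-\bar\mu)d\mathcal D=\bar n$ if $\bar n<n_c$, and let $\bar\mu=0$ otherwise.
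The ideal local-density free energy is $L^2\bar f$, with
\begin{equation*}
\bar f=\bar\mu\bar n+\int\ln(1-e^{\bar\mu-E})\,d\mathcal D.
\end{equation*}

Apply Eq.~(\ref{trial}) with $\mu=\bar\mu$ and fixed $\eta$, using all the modes below $\eta$.
By Lemma 1 there are at least $c_\eta L^2$ of them, so each holds a bounded number of atoms and $\rho_<\le C_\eta$.
With Eq.~(\ref{thermal}), the interaction term is $O(aN)=o(N)$.
The variance of $X$ is $O(L^2)$, so $X/L^2$ converges in mean square to $n_\eta=\int_{E>\eta}b(E-\bar\mu)d\mathcal D<\bar n$, and $P\to1$.
Finally, $(\eta-\bar\mu)(\bar n-n_\eta)\to0$ as $\eta\to0$, because either $\bar\mu=0$ or $n_\eta\to\bar n$.
Lemma 3 now gives $\liminf L^{-2}\ln Z_N\ge-\bar f$.

Conversely, for every $\mu<0$,
\begin{equation}
Z_N\le Z_N^0\le e^{-\mu N}\prod_k(1-e^{\mu-E_k})^{-1}.
\label{upper}
\end{equation}
Taking $L\to\infty$ with Lemmas 1 and 2, and then $\mu\uparrow\bar\mu$, we conclude that $L^{-2}\ln Z_N\to-\bar f$.
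Since the free energy is concave in $T$, the entropy per atom also converges for $T\ne T_{\rm BEC}$.

To obtain the density matrix $\gamma$ we use Griffiths' convexity argument \cite{griffiths}.
For a bounded one-body operator $B$, the Peierls-Bogoliubov inequality and $v\ge0$ imply
\begin{equation}
\theta\Tr B\gamma\ge\ln Z_N-\ln Z_N^0[h+\theta B].
\label{tilt}
\end{equation}
Let $B$ be either the projector $Q_\eta$ on the modes above $\eta$, or a potential $W(\vec r/L)$.
If $\bar\mu=0$, we require $W$ to vanish near $\Sigma_*$.
For small $|\theta|$, Lemma 2 shows that the spectrum of $h+\theta B$ eventually stays above any fixed $\mu<\bar\mu$, so that the second inequality of Eq.~(\ref{upper}) applies to it.
We let $L\to\infty$ and $\mu\uparrow\bar\mu$, divide by $\theta$, and let $\theta\to0$ from both sides. This gives
\begin{align*}
L^{-2}\Tr Q_\eta\gamma&\to n_\eta,\\
L^{-2}\Tr W\gamma&\to-\int_\Sigma\frac{d\sigma}{4\pi}\,W\sum_j\ln(1-e^{\bar\mu-\varepsilon_j}).
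\end{align*}
As $\eta\to0$, $n_\eta\to\min(\bar n,n_c)$, which proves Eq.~(\ref{f0}).
The second limit is the thermal profile.
It also shows that the remaining fraction $f_0$ lies in every neighborhood of $\Sigma_*$, which completes part (i).

For part (ii), take $B=-|\xi\rangle\langle\xi|$ and $\theta=\eta/2$, with $\xi$ a unit vector in the range of $Q_\eta$.
This perturbation leaves the low modes unchanged and keeps the others above $\eta/2$.
By eigenvalue interlacing, it changes the product in Eq.~(\ref{upper}) by a bounded factor.
Equation (\ref{tilt}) then gives $\langle\xi,\gamma\xi\rangle=o(N)$, uniformly in $\xi$.
Hence $N_{\max}\le2\Tr(1-Q_\eta)\gamma+o(N)$, and part (ii) follows on letting $\eta\to0$. $\square$

\heading{Macroscopic occupation of an orbital}

For part (iii), let $\bar n>n_c$ and $\kappa=1+Na$.
The assumption $Na^2\to0$ means that $\kappa/L\to0$.
If $1/L\le\eta\to0$ and $0\le\theta\le\eta/2$, then
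\begin{equation}
\sum_{E_k>\eta}b(E_k-\theta)\le L^2[n_c+o(1)].
\label{excited}
\end{equation}
Indeed, $b(E_k-\theta)\le2/E_k$, so by Eq.~(\ref{count}) the levels below a fixed small energy $E$ contribute at most $CL^2E$.
Lemma 1 applies to the others, and we then let $E\to0$.

Apply Eq.~(\ref{trial}) with $\mu=0$ and $\eta=\eta_0=K_0/L$, where the constant $K_0\ge1$ is chosen so that $E_0\le\eta_0$.
This time we put all the remaining atoms in $\psi_0$.
Equation (\ref{excited}) and Markov's inequality give $P\ge c$.
Equations (\ref{ground}) and (\ref{thermal}) bound the expectation of $\int\rho^2$ by $CL^3$.
Since $Na\ln(1/a)\le\kappa\ln N$, Lemma 3 yields
\begin{equation}
\ln Z_N\ge\ln\Xi_{\eta_0}(0)-C\kappa L.
\label{fine}
\end{equation}

Now fix $K\ge K_0$, and take $\eta=K\kappa/L$ and $\theta=\eta/2$.
There are $D\le CL^2\eta^2=CK^2\kappa^2$ modes below $\eta$, all with energy at least $-C/L$.
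They can be filled with at most $N$ atoms in $\binom{N+D}{D}\le\exp[CL^2\eta^2\ln(1/\eta)]$ ways. Therefore
\begin{equation*}
\ln Z_N^0[h-\theta Q_\eta]\le\ln\Xi_\eta(\theta)+CL+CL^2\eta^2\ln(1/\eta).
\end{equation*}
By convexity, and because $\Xi_\eta(0)\le\Xi_{\eta_0}(0)$, the difference $\ln\Xi_\eta(\theta)-\ln\Xi_{\eta_0}(0)$ is at most $\theta$ times the sum in Eq.~(\ref{excited}).
Inserting these bounds and Eq.~(\ref{fine}) in Eq.~(\ref{tilt}) with $B=-Q_\eta$, we get
\begin{equation*}
\Tr Q_\eta\gamma\le N_c+CN/K+o(N),
\end{equation*}
with $C$ independent of $K$.
For $K$ large enough, the $D$ lowest modes thus hold at least $(f_0-\delta)N$ atoms, and $N_{\max}\ge(f_0-\delta)N/D$. $\square$

\heading{On the closed formula and its limits}

We return to physical units.
The area element of the ellipsoid is $dA=4\hbar\Delta\,w\,d\hat n/(m\omega_x\omega_y\omega_z)$.
In the oscillator regime $\beta(\varepsilon_j-\varepsilon_*)=\tau[(2j+1)w-\omega_x]$.
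Expanding the logarithm in Eq.~(\ref{Nc}) and summing over $j$ gives $\sum_le^{l\tau\omega_x}/[2l\sinh(l\tau w)]$, from which Eq.~(\ref{closed}) follows.

Let $\omega_x<\omega_y$.
The inequalities $y/\sinh y\le(1+2y)e^{-y}$ and $w-\omega_x\ge(\omega_y-\omega_x)(1-\hat n_x^2)$ give $G\le C\omega_y/(\omega_y-\omega_x)$.
Limits can therefore be taken term by term, and $G(0)=1$ gives Eq.~(\ref{sc}).
Near each tip,
\begin{equation*}
w-\omega_x\simeq\frac{(\omega_y^2-\omega_x^2)\hat n_y^2+(\omega_z^2-\omega_x^2)\hat n_z^2}{2\omega_x}.
\end{equation*}
Laplace's method then gives $G(t)=G_\infty+O(1/t)$, and hence Eq.~(\ref{ratio}).

For $\omega_y=\omega_z$ and $\omega_x/\omega_y\to0$ at fixed $t\omega_y$, we have $w=\omega_y(1-\hat n_x^2)^{1/2}$.
If subsequently $t\omega_y\to\infty$, then
\begin{equation*}
(t\omega_y)^2G(t)\to\int_0^\infty\frac{y^2\,dy}{\sinh y}=\frac72\zeta(3).
\end{equation*}
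Summing over $l$ gives $N_c\propto T^4\Delta^{-1/2}$, which is Eq.~(\ref{rise}).

Finally, Eq.~(\ref{dos}) shows that the number of states below a small energy $E$ scales as $E^\alpha$, with $\alpha=2$ for two tips and $\alpha=3/2$ for an equatorial minimum.
For $\tau\to\infty$ the saturated cloud therefore has $S/(N_ck_B)\to(\alpha+1)\zeta(\alpha+1)/\zeta(\alpha)$.
At fixed $\Omega$ and $\vec\omega$, its entropy is $\Delta^{3/2}$ times a positive decreasing function of $\tau$.
Isentropic inflation thus forces $\tau\to\infty$, and Eq.~(\ref{inflation}) follows from Eq.~(\ref{f0}).
The bare harmonic trap corresponds to $\alpha=3$.

\heading{Shift at finite coupling}

This section is a local-density calculation for $\omega_x<\omega_y$, not a rigorous proof.
A planar gas reaches the BKT point at $\beta\mu=\tilde g\Lambda/\pi$ \cite{prs}.
On the shell this happens first at the tips, with $\mu$ measured from $\varepsilon_*$ plus the mean field of the transversally excited atoms.
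Let $x=\beta(\varepsilon_0-\varepsilon_*)$, so that $dA/\lambda^2=\mathcal NG_\infty\,dx$ near the tips.

In the fluctuation region $x\lesssim\tilde g$, the phase-space density differs from the integrand of Eq.~(\ref{Nc}) by an integrable function of $x/\tilde g$ \cite{hck}.
This region changes $N$ by $O(\tilde g)\mathcal N$.
For $x\gg\tilde g$, first-order HF theory changes the phase-space density by
\begin{equation*}
\frac{\tilde g}{\pi}\Big[\Lambda\sum_jb\big(\beta(\varepsilon_j-\varepsilon_*)\big)+\frac{\ln x}{x}+O(1+|\ln x|)\Big].
\end{equation*}
The first term comes from $\mu$, and the second from the mean field of the lowest level.

We integrate over $x>\tilde g$.
Up to $o(1)\mathcal N$, the integral of the sum equals the ideal-gas derivative $\partial N/\partial(\beta\mu)=\mathcal N\sum_le^{l\beta\mu}G(l\tau)/l$ at $\beta\mu=-\tilde g$, namely
\begin{equation*}
\mathcal N\Big[G_\infty\ln\frac1{\tilde g}+\sum_l\frac{G(l\tau)-G_\infty}{l}\Big].
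\end{equation*}
The term $(\ln x)/x$ contributes $-\mathcal NG_\infty\ln^2(\tilde g)/2$.
Since $\Lambda\ln(1/\tilde g)-\ln^2(\tilde g)/2=\Lambda^2/2+O(1)$, we arrive at Eq.~(\ref{bkt}).
For constant $G$ it reduces to $N_{\rm BKT}/N_c=1+3\tilde g\Lambda^2/\pi^3+O(\tilde g)$.
This matches both logarithmic terms of the planar result of Ref.~\cite{hck}, whose constants correspond to $16e^{-\pi/16}\simeq13.15$ in place of $13.2$.

\end{document}
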